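\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\def\Gal{\operatorname{Gal}}
\def\ord{\operatorname{ord}}

\begin{document}

\title[Noether's problem over finite and local fields]
{Noether's problem for cyclic groups\\ over finite and local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finitely generated field with constant field $\F_q$, or a local field with residue field $\F_q$. We determine, up to an effectively bounded finite set, the primes $p$ for which $k(x_1,\ldots,x_p)^{C_p}$ is rational over $k$. They are the primes found among the cyclotomic and Aurifeuillian factors of the numbers $q^n-1$, once the primes dividing $q^2-1$ are removed from these factors. For a prime divisor $p$ of a Mersenne or Fermat number $M\neq 2047$, the field $\F_2(x_1,\ldots,x_p)^{C_p}$ is rational if and only if $p=M$.
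\end{abstract}

\maketitle

\section{Introduction}
For a field $k$ and a finite group $G$, write $k(G)$ for the fixed field of $G$ acting by translation on the variables of $k(x_g : g\in G)$. \emph{Noether's problem} is to decide when $k(G)$ is rational (purely transcendental) over $k$. We study it for the cyclic groups $C_m$, and above all we study the set $P_k$ of primes $p$ such that $k(C_p)$ is rational. For a survey, see \cite{Hoshi}.

Lenstra \cite{Lenstra} reduced the abelian case to the principality of certain ideals in cyclotomic fields, and deduced that $P_k$ has Dirichlet density $0$ for every finitely generated field $k$ \cite[Cor.~7.6]{Lenstra}. In characteristic $0$ much more is now known. Plans \cite{Plans} showed that $P_\Q$ consists of $61$, $67$, $71$ and the primes up to $43$, and Kang \cite[Thm.~1.3]{Kang} derived from this that $P_k$ is finite if $k$ is finitely generated over $\Q$.

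These results rest on a height bound of Amoroso and Dvornicich \cite{AD}. It gives $p\geq 5^{\phi(n)/12}$ when $p\in P_k$ and $n=[k(\zeta_p):k]\geq 3$, which is decisive if $n=p-1$. In positive characteristic, however, $n$ can be of the order of $\log p$, and Lenstra's criterion shows at once that $P_{\F_2}$ contains all Mersenne and Fermat primes. To our knowledge, $P_k$ has not been described for any finitely generated field of positive characteristic. We describe it, up to a finite set, for all such fields and for all non-archimedean local fields.

Throughout, $q=\ell^e$ with $\ell$ prime, and $k$ is one of the following:
\begin{itemize}
\item a field of characteristic $\ell$ in which the algebraic closure of $\F_\ell$ is $\F_q$;
\item a finite extension of $\Q_\ell$ with residue field $\F_q$.
\end{itemize}
For $\varepsilon>0$, the symbol $c_\varepsilon$ stands for an effectively computable constant that depends only on $\varepsilon$ and may change from line to line.

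Let $\Phi_n$ be the $n$-th cyclotomic polynomial, and factor $\Phi_n(qX^{2e})=F_1\cdots F_\nu$ into irreducible polynomials in $\Z[X]$. We call the integers $a_i=|F_i(1)|$ the \emph{algebraic factors} of $\Phi_n(q)$. These are the classical cyclotomic and Aurifeuillian factors. For instance, $\Phi_n(2)$ is its own only algebraic factor unless $n\equiv 4\pmod 8$, when there are two, as in $\Phi_{28}(2)=29\cdot 113$. For a positive integer $a$, let $a'$ be the largest divisor of $a$ prime to $q^2-1$, and put
$$R_q:=\{p \text{ prime} : p=a' \text{ for an algebraic factor $a$ of some }\Phi_n(q)\}.$$
Our main result is:

\begin{thm}\label{main}
$R_q\subseteq P_k$, and $P_k\setminus R_q$ is finite. More precisely, if $p\neq \ell$ belongs to $P_k\setminus R_q$, then the order of $q$ modulo $p$ is at most $\exp(c_\varepsilon q^{2+\varepsilon})$.
\end{thm}

Thus $P_k$ is infinite exactly when $R_q$ is. Whether $R_q$ is infinite is an open problem of the same kind as the infinitude of Mersenne primes (see \cite{Pomerance} for $q=2$), and we do not address it. Nor do we compute the whole exceptional set, but for the best known families of numbers $\Phi_n(2)$ we find all the exceptions.

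\begin{thm}\label{mersenne}
Let $q=2$. Let $M>3$ be of the form $2^s-1$ or $(2^s+1)/3$ with $s$ an odd prime, or of the form $2^{2^j}+1$. A prime divisor $p$ of $M$ belongs to $P_k$ if and only if $p=M$ or $M=2^{11}-1=23\cdot 89$.
\end{thm}

The description in Theorem \ref{main} extends to all cyclic groups, and to abelian groups of bounded rank. Since $\Z[\zeta_n]/(q-\zeta_n)\cong\Z/\Phi_n(q)\Z$, the prime divisors of $q-\zeta_n$ are the ideals $\fp_{n,p}=(p,q-\zeta_n)$ with $p\mid\Phi_n(q)$, and $\fp_{n,p}$ has norm $p$. So an ideal that divides a power of $q-\zeta_n$ is determined by its norm. Let $G$ be a finite abelian group of order prime to $\ell$, generated by $r\geq 1$ elements, and let $G[m]$ be its $m$-torsion. As we shall see,
$$b_n(G):=\prod_{d\mid n}\bigl|G[q^d-1]\bigr|^{\mu(n/d)}$$
is an integer dividing $\Phi_n(q)^r$. Let $\fa_n(G)$ be the ideal of norm $b_n(G)$ that divides $(q-\zeta_n)^r$.

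\begin{thm}\label{abelian}
Let $G$ be as above, and put $n_0=\exp\bigl(c_\varepsilon (q+1)^{(2+\varepsilon)r}\bigr)$. Then $k(G)$ is rational over $k$ if and only if
\begin{itemize}
\item[(i)] for $n\leq n_0$, the ideal $\fa_n(G)$ is principal, and
\item[(ii)] for $n>n_0$, one has $b_n(G)'=\prod_i (a_i')^{r_i}$ with integers $0\leq r_i\leq r$, where the $a_i$ are the algebraic factors of $\Phi_n(q)$.
\end{itemize}
\end{thm}

For given $q$ and $r$, the ideals in (i) come from a fixed finite list, while (ii) is an elementary condition on $G$.

\begin{cor}\label{count}
There are constants $c_1,c_2>0$, depending on $q$, with the following property. For large $x$, the number of integers $m\leq x$ prime to $\ell$ for which $k(C_m)$ is rational lies between $\exp(c_1\sqrt{\log x})$ and $\exp(c_2\sqrt{\log x})$.
\end{cor}

Over $\Q$ the corresponding number has order $\log x$, by \cite[Cor.~1.2]{Plans}. All our statements also hold with ``stably rational'' in place of ``rational'', by \cite[Rem.~5.7]{Lenstra}.

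Behind these results lies a general fact: up to real factors, the value of a polynomial at a root of unity of large order has only those divisors that come from polynomial identities. Let $\OO$ be the ring of integers of the maximal abelian extension $\Qab\subset\mathbb C$ of $\Q$.

\begin{thm}\label{factor}
Let $f\in\Z[x]$ be monic of degree $D\geq 1$ with $f(0)\neq 0$, and let $L$ be the sum of the absolute values of its coefficients. Let $\zeta$ be a root of unity of order $n$, with $f(\zeta)\neq 0$ and $\log n>c_\varepsilon L^{2+\varepsilon}\log(3D)$. Then every divisor $\alpha$ of $f(\zeta)$ in $\OO$ can be written as
\begin{equation}\label{shape}
\alpha=\omega\,\rho\, g(\xi),
\end{equation}
where $\omega$ is a root of unity, $\rho\in\Qab$ is real, $\xi^d=\zeta$ for some $d\geq 1$, and $g$ is a monic divisor of $f(x^d)$ in $\Qab[x]$.
\end{thm}

If $f(\zeta)=\alpha\beta$, nothing bounds the conjugates of $\alpha$, but those of $\alpha\bar\beta$ are bounded by $L$. Passing to $\alpha\bar\beta$ is the analogue for cyclotomic integers of Ljunggren's device for factoring trinomials \cite{Ljunggren}. We then combine Loxton's theorem \cite{Loxton} with the structure of vanishing sums of roots of unity, in the manner of Dvornicich and Zannier \cite{DZ}. For Theorem \ref{mersenne}, this step is replaced by a determinant estimate of the type used for sets without unique differences in \cite{BDS} and \cite{LS}.

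\section{Proofs}
Besides Lenstra's criterion, which is recalled where it is needed, we use three published results.
\begin{itemize}
\item[(L)] If all conjugates of $\gamma\in\OO$ have absolute value at most $H$, then $\gamma$ is a sum of at most $c_\varepsilon H^{2+\varepsilon}$ roots of unity \cite[Thm.~1]{Loxton}. On the effectivity of the constant, see the comment after \cite[Thm.~1.3]{Bajpai}.
\item[(CJ)] If a sum of $m$ roots of unity vanishes and no proper non-empty subsum does, then the quotients of its terms have orders dividing a squarefree integer $Q$ with $\sum_{p\mid Q}(p-2)\leq m-2$ \cite[Thm.~5]{CJ}.
\item[(AD)] A non-zero element of $\Qab$ that is not a root of unity has absolute logarithmic height at least $(\log 5)/12$ \cite{AD}.
\end{itemize}

For $W=\sum w_jx^j\in\Qab[x^{\pm1}]$, put $W^*=\sum \bar w_jx^{-j}$. Let $f$ be as in Theorem \ref{factor} and let $\zeta$ be any root of unity. We say that $\gamma\in\OO$ \emph{deforms} if there are $d\geq 1$ and $\Gamma\in\OO[y^{\pm1}]$ such that
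$$\Gamma(1)=\gamma,\qquad \Gamma\,\Gamma^*=f(\zeta y^d)\,f(\zeta^{-1}y^{-d}).$$

\begin{lem}\label{deform}
Suppose that $f(\zeta)=\alpha\beta\neq0$ with $\alpha,\beta\in\OO$, and that $\alpha\bar\beta$ deforms. Then $\alpha$ has the form \eqref{shape}.
\end{lem}

\begin{proof}
Choose $\xi$ with $\xi^d=\zeta$, and put $F(x)=f(x^d)$ and $W(x)=\Gamma(x/\xi)$. Then $WW^*=FF^*$ and $W(\xi)=\alpha\bar\beta$. Let $g$ be the greatest common divisor of $F$ and $W$ in $\Qab[x^{\pm1}]$, taken to be a monic polynomial with $g(0)\neq0$. Write $F=gh$ and $W=gw$, so that $ww^*=hh^*$. As $w$ is prime to $h$, it divides $h^*$. The quotient $u$ satisfies $uu^*=1$, so it is a monomial. Hence
$$W=c\,x^j g\,h^*,\qquad c\bar c=1.$$
Both $g$ and $h^*$ have coefficients in $\OO$, and each has a coefficient equal to $1$. Since $W$ has coefficients in $\OO$, Gauss's lemma gives $c\in\OO$. All conjugates of $c$ have absolute value $1$, so $c$ is a root of unity.

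Write $c\,\xi^j=\omega^2$. Dividing $\alpha\bar\beta=\omega^2g(\xi)\overline{h(\xi)}$ by $\bar\alpha\bar\beta=\overline{g(\xi)}\,\overline{h(\xi)}$, we see that $\rho=\alpha/(\omega g(\xi))$ is real.
\end{proof}

\begin{proof}[Proof of Thm. \ref{factor}]
Let $f(\zeta)=\alpha\beta$ and $\gamma=\alpha\bar\beta$. By Lemma \ref{deform}, it is enough to show that $\gamma$ deforms.

We have $\gamma\bar\gamma=f(\zeta)f(\zeta^{-1})$. Complex conjugation commutes with $\Gal(\Qab/\Q)$, so every conjugate of $\gamma$ has absolute value at most $L$. By (L), $\gamma=\omega_1+\cdots+\omega_t$ with roots of unity $\omega_i$ and $t\leq c_\varepsilon L^{2+\varepsilon/2}$. Therefore
\begin{equation}\label{sum}
\sum_{i,j=1}^t u_iu_j^{-1}-f(u_0)f(u_0^{-1})
\end{equation}
vanishes when $u=(u_0,\ldots,u_t)$ is the point $z=(\zeta,\omega_1,\ldots,\omega_t)$.

Expand \eqref{sum} as a sum of $S=t^2+L^2$ terms $\pm u^v$, with $v\in\Z^{t+1}$. Partition the terms into blocks whose values at $z$ are minimal vanishing sums. Let $Q$ be the least common multiple of $2$ and of the integers that (CJ) attaches to the blocks. Then $Q$ is squarefree and $\sum_{p\mid Q}(p-2)\leq S$. So $Q$ has $O(\sqrt S)$ prime factors, each at most $S+2$, and $\log Q=O(\sqrt S\log S)$.

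Let $\Lambda\subseteq\Z^{t+1}$ be generated by the differences of exponents of two terms in the same block. These generators have Euclidean length at most $3D$, and $z^{Q\lambda}=1$ for all $\lambda\in\Lambda$.

Assume that $\mathbf e_0=(1,0,\ldots,0)$ lies in $\Lambda\otimes\Q$. Choose a basis of $\Lambda\otimes\Q$ among the generators. By Cramer's rule and Hadamard's inequality, $\Delta\mathbf e_0\in\Lambda$ for some integer $\Delta$ with $1\leq\Delta\leq(3D)^{t+1}$. Then $\zeta^{Q\Delta}=1$, and so
$$\log n\leq\log Q+(t+1)\log(3D)\leq c_\varepsilon L^{2+\varepsilon}\log(3D),$$
against our hypothesis.

Hence some vector $(d,d_1,\ldots,d_t)\in\Z^{t+1}$ with $d\geq1$ is orthogonal to $\Lambda$. Substitute $u_0=\zeta y^d$ and $u_i=\omega_iy^{d_i}$ in \eqref{sum}. Each block becomes a power of $y$ times its value at $z$, so \eqref{sum} vanishes identically. Thus $\gamma$ deforms, with $\Gamma=\sum_i\omega_iy^{d_i}$.
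\end{proof}

From now on, $\zeta=\zeta_n$, $K=\Q(\zeta)$, and $N$ is the absolute norm in $K$. Put
$$T=2e(q^2-1),\qquad \Pi=\{\pi\in\mathbb C:\pi^{2e}=q\zeta^{-1}\}.$$
Each $\pi\in\Pi$ is $\sqrt\ell$ times a root of unity. So $\pi\in\OO$, $\pi\bar\pi=\ell$ and $K\subseteq\Q(\pi)$. Let $\Pi_1,\ldots,\Pi_\nu$ be the orbits of $\Gal(\Qab/K)$ on $\Pi$, and let $E_i(X)=\prod_{\pi\in\Pi_i}(1-\pi X)$. The norm of $E_i$ from $K$ to $\Q$ is the reversed minimal polynomial over $\Q$ of any $\pi\in\Pi_i$, hence is irreducible. Since $\prod_iE_i=1-q\zeta^{-1}X^{2e}$, the product of these norms is $\pm\Phi_n(qX^{2e})$. So the algebraic factors of $\Phi_n(q)$ are
$$a_i=N(\theta_i)=|N_{\Q(\pi)/\Q}(1-\pi)|\qquad(\pi\in\Pi_i),$$
where $\theta_i=E_i(1)$ is a divisor of $q-\zeta$ in $\Z[\zeta]$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] If $p$ divides both $\Phi_n(q)$ and $q^2-1$, then $\fp_{n,p}$ is principal.
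\item[(b)] If an ideal $\fa$ divides a power of $q-\zeta$ and $(N\fa)'=\prod_i(a_i')^{r_i}$ with integers $r_i\geq 0$, then $\fa$ is principal.
\item[(c)] If $n>T$ and $\phi(n)>4$, then the largest divisor of $a_i$ prime to $T$ is at least $5^{\phi(n)/12}/T$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\zeta^2\equiv q^2\equiv1\pmod{\fp_{n,p}}$, so the order of $\zeta^2$ is a power of $p$. Then $K=\Q(\zeta_{p^j})$ for some $j\geq0$, and the only prime of this field above $p$ is principal.

(b) The ideals $\fa$ and $(\prod_i\theta_i^{r_i})$ have the same valuation at every prime not dividing $q^2-1$, since these valuations can be read off from the norm. Now apply (a).

(c) Take $\pi\in\Pi_i$ and put $\tau=(1-\pi)/(1-\bar\pi)$. Suppose that $\tau$ is a root of unity. As $1-\tau=\pi-\tau\bar\pi$ is divisible by $\sqrt\ell$, the order of $\tau$ is a power $\ell^j$ with $\phi(\ell^j)\leq2$. The equation $\pi^2-(1-\tau)\pi-\tau\ell=0$ then gives $\phi(n)\leq[\Q(\pi):\Q]\leq4$, which is excluded. So (AD) applies to $\tau$. All conjugates of $\tau$ have absolute value $1$, and its denominator divides $1-\bar\pi$. Its height is therefore at most $(\log a_i)/[\Q(\pi):\Q]$, and we obtain $a_i\geq5^{\phi(n)/12}$.

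Recall now that, if $n>2$, $p\mid\Phi_n(q)$ and $n\neq\ord_p(q)$, then
\begin{equation}\label{intrinsic}
n=p^j\ord_p(q)\ \text{ for some } j\geq1,\qquad\text{and}\qquad p^2\nmid\Phi_n(q).
\end{equation}
As $n>T$, no prime factor of $T$ divides $a_i$ twice. This proves (c).
\end{proof}

\begin{lem}\label{descent}
Assume that every $a_i$ has a prime factor not dividing $T$. Let $\alpha\in\Z[\zeta]$ be a divisor of $(\zeta-q)^r$ that has the form \eqref{shape} for $f=(x-q)^r$. Then $N(\alpha)'=\prod_i(a_i')^{r_i}$ with integers $0\leq r_i\leq r$.
\end{lem}

\begin{proof}
After replacing $g(x)$ by $g(x^{2e})$ and $\xi$ by one of its $2e$-th roots, we may suppose that $d=2em$ with $m$ an integer. Then
$$x^d-q=\prod_{\eta^{2e}=1}\bigl(x^m-\eta\sqrt\ell\bigr).$$
For no prime $p$ is $\sqrt\ell$ a $p$-th power in $\Qab$, because the real field $\Q(\ell^{1/(2p)})$ is not normal over $\Q$. By Kummer theory, the factors on the right are irreducible over $\Qab$. The numbers $\eta\sqrt\ell\,\xi^{-m}$ run through $\Pi$. So $g(\xi)$ is a root of unity times $\prod_{\pi\in\Pi}(1-\pi)^{r_\pi}$, with $0\leq r_\pi\leq r$.

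We work in a cyclotomic field containing all the numbers involved. Let $\fP$ be a prime not dividing $q^2-1$. It cannot divide both $q-\zeta$ and $q-\zeta^{-1}$, so one of $\fP$ and $\bar\fP$ does not divide $q-\zeta$. At that prime $\alpha$ and $g(\xi)$ are units, hence so is $\rho$. Being real, $\rho$ is a unit at both primes. Thus
\begin{equation}\label{val}
v_\fP(\alpha)=\sum_{\pi\in\Pi}r_\pi\,v_\fP(1-\pi)\qquad\text{for all }\fP\nmid q^2-1.
\end{equation}

Given $\pi\in\Pi$, our assumption provides a prime $\fP\nmid T$ that divides $1-\pi$. The $2e$-th roots of unity are distinct modulo $\fP$, so no other term contributes to \eqref{val}, and $r_\pi=v_\fP(\alpha)/v_\fP(1-\pi)$. Every $\sigma\in\Gal(\Qab/K)$ fixes $\alpha$, so the same formula at $\sigma\fP$ gives $r_{\sigma\pi}=r_\pi$. Hence $r_\pi$ takes a constant value $r_i$ on $\Pi_i$. By \eqref{val}, $\alpha$ and $\prod_i\theta_i^{r_i}$ have the same valuations away from $q^2-1$. It remains to take norms.
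\end{proof}

\begin{proof}[Proof of Thm. \ref{abelian}]
For $p\neq\ell$ and $j\geq1$, put $m(p,j)=\dim_{\F_p}(p^{j-1}G/p^jG)\leq r$. If $q$ has order $n$ modulo $p^j$, then $k(\zeta_{p^j})=k(\zeta_{q^n-1})$. This field is cyclic of degree $n$ over $k$, with a generator sending $\zeta_{q^n-1}$ to its $q$-th power. In this situation Lenstra's criterion \cite[Main Theorem]{Lenstra} reads as follows: $k(G)$ is rational if and only if, for every $n$, the ideal
\begin{equation}\label{ideal}
\prod_{\ord_{p^j}(q)=n}\fp_{n,p}^{\,m(p,j)}\ \subseteq\ \Z[\zeta_n]
\end{equation}
is principal. (Lenstra omits $p=2$ from the product, which makes no difference by Lemma \ref{basic}(a). His other condition, that a certain extension $k(\zeta_{2^j})/k$ be cyclic, is automatic here.)

The exponent of $p$ in $|G[q^d-1]|$ is the sum of the $m(p,j)$ over those $j$ with $\ord_{p^j}(q)\mid d$. The exponent of $p$ in $q^d-1$ is the number of such $j$. By M\"obius inversion, the ideal \eqref{ideal} has norm $b_n(G)$, and this norm divides $\Phi_n(q)^r$. So \eqref{ideal} is $\fa_n(G)$.

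We must show that, for $n>n_0$, this ideal is principal exactly when the condition in (ii) holds. The condition is sufficient by Lemma \ref{basic}(b). For the converse, let $\fa_n(G)=(\alpha)$. The polynomial $f=(x-q)^r$ has $D=r$ and $L=(q+1)^r$. If the constant in $n_0$ is large enough, then Theorem \ref{factor} applies to $f$, and we also have $n>T$, $\phi(n)>4$ and $5^{\phi(n)/12}>T$. By Lemma \ref{basic}(c), the hypotheses of Lemma \ref{descent} are met, and that lemma gives the condition.
\end{proof}

\begin{proof}[Proof of Thm. \ref{main}]
Note that $\ell\notin R_q$. Let $p\neq\ell$ and $n=\ord_p(q)$. By \eqref{ideal}, $p\in P_k$ if and only if $\fp_{n,p}$ is principal.

Suppose that $p=a'$ for an algebraic factor $a$ of some $\Phi_m(q)$. Then $n\mid m$, and $\fp_{m,p}$ is principal by Lemma \ref{basic}(b). Its norm to $\Q(\zeta_n)$ is a principal prime above $p$, hence is conjugate to $\fp_{n,p}$. So $p\in P_k$.

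Conversely, suppose that $p\in P_k$ and $n>n_0$, where $r=1$. Since $n>2$, we have $b_n(C_p)'=p$. By Theorem \ref{abelian}, $p$ is a product of numbers $a_i'$. Being prime, it is one of them, and $p\in R_q$. Finally, only finitely many primes have $n\leq n_0$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{mersenne}]
In the three cases $M=\Phi_n(2)$ with $n=s$, $2s$ and $2^{j+1}$, respectively. The number $M$ is prime to $T=6$, and $2$ has order $n$ modulo every prime $p\mid M$. So $p\in P_k$ if and only if $\fp_{n,p}$ is principal. This holds if $p=M$, when $\fp_{n,p}=(2-\zeta)$. It also holds if $n=11$, as $\Q(\zeta_{11})$ has class number one.

Now let $M\neq 2047$ be composite. The numbers
$$7,\ 31,\ 127,\ 8191;\qquad 11,\ 43,\ 683,\ 2731;\qquad 5,\ 17,\ 257,\ 65537$$
are prime, so $s\geq17$ or $j\geq5$. The element $2\zeta^{-1}$ is not a square in $K$: in the first two cases $2$ is unramified in $K$, and in the third $2$ is a square while $\zeta$ is not. Hence $M$ is the only algebraic factor of $\Phi_n(2)$. Let $\zeta-2=\alpha\beta$ in $\Z[\zeta]$. We shall show that $\gamma=\alpha\bar\beta$ deforms for $f=x-2$. Lemmas \ref{deform} and \ref{descent} then give $N(\alpha)\in\{1,M\}$, so no $\fp_{n,p}$ is principal.

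Put $(m,\delta)=(s,1)$, $(s,-1)$ and $(2^j,-1)$, respectively, so that $\zeta^m=\delta$. We claim that the ring $A=\Z[x]/(x^m-\delta)$ contains an element $C$ with
\begin{equation}\label{auto}
C(\zeta)=\gamma,\qquad C(x)\,C(x^{-1})=5-2x-2x^{-1}.
\end{equation}
For $m$ even this is clear, since $A=\Z[\zeta]$. For $m=s$ we have $x^s-\delta=(x-\delta)\Phi_n(x)$ and $\Phi_n(\delta)=s$. Any $C$ with $C(\zeta)=\gamma$ satisfies $C(\delta)^2\equiv5-4\delta=(2-\delta)^2\pmod s$. By adding a multiple of $\Phi_n$, we can arrange that $C(\delta)=\pm(2-\delta)$. The second equation in \eqref{auto} then holds at $\zeta$ and at $\delta$, hence in $A$.

The ring $A$ is graded by $\Z/m\Z$. Write $C=\sum_{i=1}^tc_ix^{k_i}$, with non-zero integers $c_i$ and exponents $k_i$ distinct modulo $m$. In degree $0$, \eqref{auto} says that $\sum c_i^2=5$, so $t=2$ or $t=5$. In degree $1$, it shows that some difference of two exponents is $1$ modulo $m$.

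Consider the lattice $V=\{v\in\Z^t:\sum v_i=0\}$, of covolume $\sqrt t$, with its roots $\mathbf e_i-\mathbf e_{i'}$ ($i\neq i'$). The map $\kappa\colon V\to\Z/m\Z$, $v\mapsto\sum v_ik_i$, is onto. Let $\Lambda\subseteq\ker\kappa$ be generated by the differences of two roots with the same image under $\kappa$. Such a difference has squared length at most $6$, unless the roots are opposite. In that case the squared length is $8$, and $m$ must be even. If $\Lambda$ had finite index in $V$, Hadamard's inequality would give
$$m\leq[V:\Lambda]\leq
\begin{cases}
6^{(t-1)/2}/\sqrt t\leq 36/\sqrt5<17, & m\text{ odd},\\[.1cm]
8^{(t-1)/2}/\sqrt t\leq 64/\sqrt5<32, & m\text{ even}.
\end{cases}$$
Both are impossible. So there are integers $d_1,\ldots,d_t$, not all equal, such that $d_i-d_{i'}$ depends only on the class of $k_i-k_{i'}$ modulo $m$. Let $d$ be the value on the class $1$. After a change of signs, $d\geq0$. By \eqref{auto}, $\Gamma=\sum_ic_i\zeta^{k_i}y^{d_i}$ satisfies
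$$\Gamma(1)=\gamma,\qquad\Gamma\,\Gamma^*=5-2\zeta y^d-2\zeta^{-1}y^{-d}.$$
The numbers $\zeta^{k_i}$ are linearly independent over $\Q$, as $t<m$. Hence $\Gamma$ is not a monomial, $\Gamma\,\Gamma^*$ is not constant, and $d\geq1$. Thus $\gamma$ deforms.
\end{proof}

\begin{proof}[Proof of Cor. \ref{count}]
Constants here may depend on $q$. By \eqref{intrinsic}, the number of $n\in[3,y]$ such that $\ord_p(q)\neq n$ for some $p\mid\Phi_n(q)$ is at most the number of prime powers up to $y$, which is $o(y)$. For the remaining $n$, the integers $\Phi_n(q)>1$ are pairwise coprime. If $m$ is the product of any subset of them, then each $\fa_n(C_m)$ is $(1)$ or $(q-\zeta_n)$, so $k(C_m)$ is rational. This yields $2^{y-o(y)}$ integers $m\leq(q+1)^{y^2}$, and proves the lower bound.

For the upper bound, let $m\leq x$ with $k(C_m)$ rational, and note that $m=\prod_nb_n(C_m)$. There are $(\log x)^{O(1)}$ choices for $m/m'$, and $O(1)$ choices for the factors with $n\leq n_0$. For $n>n_0$, Theorem \ref{abelian} shows that $b_n(C_m)'$ is the product of a subfamily of the at most $2e$ numbers $a_i'$. By Lemma \ref{basic}(c), $\log a_i'\geq c\,\phi(n)$ with a constant $c>0$. For any $\sigma>0$, the number of ways to choose these subfamilies with total product at most $x$ is therefore at most
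$$x^\sigma\prod_{n\geq1}\bigl(1+\exp(-c\,\sigma\phi(n))\bigr)^{2e}\leq\exp\bigl(\sigma\log x+O(1/\sigma)\bigr).$$
Here we used that $\phi(n)\leq y$ for only $O(y)$ values of $n$ \cite{Bateman}. Take $\sigma=(\log x)^{-1/2}$.
\end{proof}

\begin{rem}
The exception $M=2047$ is visible in the proof of Theorem \ref{mersenne}. For $m=11$ and $\delta=1$, the second equation in \eqref{auto} has the solution $C=x+x^6+x^{10}-1-x^3$.

That proof uses none of (L), (CJ) and (AD). Since $P_\Q\subseteq P_{\Q_2}$, it gives an elementary and uniform reason for several known counterexamples over $\Q$. Swan's primes $47$ and $233$ \cite{Swan} are proper divisors of $2^{23}-1$ and $2^{29}-1$. The primes $59$, $83$ and $107$, three of the four that need a sharper height bound in \cite{Plans}, are proper divisors of $(2^s+1)/3$ for $s=29$, $41$ and $53$.
\end{rem}

\end{document}
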